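# A short proof of the convergence of canonical discrete uniformization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Sun and Wu conjectured that the canonical discrete uniformization maps of equilateral polygonal disks converge uniformly to the Riemann map. Lin and Liu recently proved this by a blow-up argument and a rigidity theorem for the infinite lattice. We give a short proof that uses neither. A sharp trigonometric inequality for one Voronoi cell, summed by means of Euler's formula, shows that every limit of the inverse maps has the least possible Dirichlet energy. This identifies the limit.

## 1. Introduction

Let $\omega=e^{i\pi/3}$, and let $\Delta$ be the closed triangle with corners $0,1,\omega$. A *marked equilateral disk* of mesh $h$ is a closed polygonal disk $P\subset\mathbb C$, triangulated by equilateral triangles of side $h$, with three distinct marked boundary vertices in positive cyclic order. Discrete uniformization, with Delaunay flips allowed, gives a canonical piecewise projective homeomorphism $f:\Delta\to P$ that takes the corners to the marks. Its definition is recalled in Section 2.

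**Theorem.** *Let $\Omega$ be a bounded Jordan domain with three distinct, positively ordered marked boundary points. Let $P_n$ be marked equilateral disks of mesh $h_n\to0$. Suppose that homeomorphic parametrizations of $\partial P_n$ converge uniformly to a homeomorphic parametrization of $\partial\Omega$, and that the marks of $P_n$ converge to those of $\Omega$. Then the canonical maps $f_n:\Delta\to P_n$ converge uniformly on $\Delta$ to the Riemann map $\phi:\Delta\to\overline\Omega$ that takes the corners to the marks.*

### Previous results

Rodin and Sullivan [RS] proved that hexagonal circle packings converge to the Riemann map, using the rigidity of the infinite hexagonal packing. Luo, Sun and Wu [LSW] carried out this strategy for vertex scaling, for specially chosen approximations that need no flips. The theorem above is their Conjecture 7.3.

The conjecture was proved by Lin and Liu [LL, Theorem 1.1], and theirs is the only proof I know. It has four main stages.

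1. The maps and their inverses are shown to be precompact, using a conformal correction of the source and an area bound for convex hyperbolic surfaces.
2. Blow-up limits are constructed as boundaries of infinite ideal polyhedra, using Alexandrov's convergence theorem.
3. A rigidity theorem is proved by a resistance estimate and a maximum principle.
4. Rigidity is transferred back to the finite maps, and a degree argument gives conformality.

The rigidity theorem of Luo, Luo and Rao [LLR, Theorem 1.2] also applies to the limits in stage 2. It rests on Pogorelov's rigidity theorem for convex bodies, and quoting it would still leave the compactness and blow-up arguments to be done.

### What is new

The contribution of this paper is a proof of the full theorem by a direct energy estimate. It uses no blow-up, infinite polyhedron, rigidity theorem, maximum principle or quasiconformal map. It never determines which edges are flipped, and it does not need to know in advance that a limit map is injective.

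The new ingredient is Lemma 2. It bounds the scale factor at a vertex by the area of the corresponding Voronoi cell in the target. The bound is an equality for the regular hexagon and is affine in the degree of the vertex. By Euler's formula the average degree is at most six, so no constant is lost on average.

Several ideas are borrowed. The scale factors, and the idea of using horocycles to bound image distances by them, come from [LL, Theorem 3.8], which also contains a non-sharp area bound. Lemma 1 is a pointwise variant of their distance bound, proved here from scratch. Combining an extremal inequality for polygons with Euler's formula is the method of L. Fejes Tóth [FT]. Lemma 3 is the classical length–area argument, in a discrete form like that of [RS]. No result of [LL] is assumed.

Besides textbook real analysis [EG], we use only the three standard facts (A), (B) and (C) below.

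We write $|E|$ for area and $|M|$ for the Hilbert–Schmidt norm of a matrix. The letter $C$ denotes absolute constants.

## 2. Definitions and standard facts

Consider a closed surface glued from Euclidean triangles, with loops and multiple edges allowed. Assume that the triangulation is *Delaunay*: the two angles opposite each edge sum to at most $\pi$. On a face with circumcenter $c$ and circumradius $R_0$, put
$$t(x)=\sqrt{R_0^2-|x-c|^2}.$$
The graph of $t$ over the face is an ideal triangle in upper half-space. On an edge $[a,b]$ we have $t^2=|x-a||x-b|$, so $t$ is continuous on the surface. The *associated hyperbolic metric* on the complement of the vertices is
$$ds^2=\frac{|dx|^2+dt^2}{t^2}.$$
This is the usual surface glued from ideal triangles [BPS, GLSW], carried to the Euclidean surface by vertical projection.

Let $P$ be a marked equilateral disk, and let $S$ be its double along the boundary. The doubled equilateral triangulation is Delaunay. Let $S'$ be the double of $\Delta$. We regard $P\subset S$ and $\Delta\subset S'$.

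**(A) The canonical map** ([GLSW]; [LSW, §7.1]). Discrete uniformization provides a Delaunay triangulation of $S'$ and a homeomorphism $g:S\to S'$ with the following properties:

- it maps the vertex set onto the vertex set and is an isometry of the associated hyperbolic metrics;
- it commutes with the reflections of the doubles, maps $P$ onto $\Delta$, and takes the marks to the corners.

By definition, the canonical map is $f=(g|_P)^{-1}$.

**(B) Delaunay–Voronoi duality.** The *Voronoi cell* of a vertex $z$ of $S'$ is the set of points for which $z$ is a nearest vertex. These cells tile $S'$. Let the edges at $z$ have lengths $a_1,\dots,a_m$, with loops counted twice, and let $\alpha_j,\alpha_j'$ be the angles opposite the $j$th edge. The cell of $z$ consists of $m$ possibly degenerate triangles with apex $z$, height $a_j/2$ and base $\frac12a_j(\cot\alpha_j+\cot\alpha_j')$. Its area is therefore
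$$A(z)=\sum_{j=1}^m\frac{a_j^2}{8}(\cot\alpha_j+\cot\alpha_j').\tag{1}$$
Open circumdisks of faces contain no vertices. Hence, if every point of $S'$ is within $\varepsilon$ of a vertex, then every edge has length at most $2\varepsilon$.

These are the usual planar facts, applied after unfolding $S'$ to the plane by repeated reflection in the sides of $\Delta$. See [BS, §2] for Delaunay triangulations of general flat cone surfaces.

**(C) Radó's theorem** ([Po, Theorem 2.11]). Under the hypotheses of the Theorem, the ordinary Riemann maps $\phi_n:\Delta\to P_n$ that take the corners to the marks converge to $\phi$ uniformly on $\Delta$. The maps $\phi_n$ and $\phi$ are homeomorphisms of the closed domains.

Radó's theorem is usually stated for maps of the unit disk normalized at an interior point. The preimages of the marks under those maps converge. So the form above follows by composing with a convergent sequence of disk automorphisms and a fixed conformal map from $\Delta$ to the disk.

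## 3. Three estimates for a fixed disk

Fix a marked equilateral disk $P$ of mesh $h$, with vertex set $V$. Its triangulation is part of a triangular lattice. The *sides* of $P$ are the three closed boundary arcs between consecutive marks.

Cut each face into three kites by joining its center to the midpoints of its edges. Let $U_v$ be the union of the closed kites at $v\in V$. The sets $U_v$ tile $P$. For an interior vertex, $U_v$ is a regular hexagon of area
$$\mu=\tfrac{\sqrt3}{2}h^2.$$

For a vertex $v$ of $S$ or $S'$, put
$$\ell(v)=\sum\frac{a}{bc}.$$
The sum is over the triangle corners at $v$, where $b,c$ are the lengths of the adjacent sides and $a$ is the length of the opposite side. For $v\in V$ we have $\ell(v)\le12/h$, and $\ell(v)=6/h$ if $v$ is interior. Define the *scale factor*
$$\sigma_v=\frac{\ell(v)}{\ell(g(v))}.$$

### Scale factors bound distances

**Lemma 1.** *If $v\in V$ and $x\in U_v$, then $|g(x)-g(v)|\le\sigma_v\,t(x)$. In particular,*
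$$\operatorname{diam}g(U_v)\le2h\sigma_v,\tag{2}$$
*and for every edge $vw$ of $P$,*
$$|g(v)-g(w)|\le h\,\frac{\sigma_v+\sigma_w}{2}.\tag{3}$$

*Proof.* For a vertex $v$ of either surface, let $\rho_v$ be the distance to $v$ in the flat metric. Away from the vertices, put
$$\beta_v=\frac{\rho_v^2+t^2}{t}\ \ge\ 2\rho_v.$$
The Euclidean gradient of $(\rho,t)\mapsto\log((\rho^2+t^2)/t)$ has norm $1/t$, and $|d\rho_v|\le|dx|$ along any path. Hence $\log\beta_v$ is $1$-Lipschitz for the hyperbolic metric.

Place a triangle corner at $v$ in the plane, with vertices $v=0,p,q$. The inversion
$$(x,t)\mapsto\frac{(x,t)}{|x|^2+t^2}$$
is a hyperbolic isometry. It maps the ideal triangle over this face to a vertical ideal triangle of width $|p-q|/(|p||q|)$. It maps the lifts of segments issuing from $v$ to vertical lines. The new height is $1/\beta_v$ wherever $\rho_v(x)=|x|$, and in particular near $v$.

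Gluing these vertical strips shows that the cusp at $v$ is a horizontal half-plane modulo translation by $\ell(v)$, with height coordinate $1/\beta_v$. So the closed horocycle through a point $y$ near $v$ has length $\ell(v)\beta_v(y)$. The isometry $g$ preserves this length. Therefore, for $v\in V$,
$$\beta_{g(v)}(g(y))=\sigma_v\beta_v(y)\qquad\text{for all $y\ne v$ near $v$.}$$

Now let $x\in U_v\setminus\{v\}$, and move $y$ along the segment from $v$ to $x$. On this segment $\rho_v(y)=|y-v|$, because folding $S$ onto $P\subset\mathbb C$ does not increase distances. Thus $\log\beta_v(y)$ increases at exactly unit rate with respect to hyperbolic length. The function $\log\beta_{g(v)}(g(y))$ increases at most at unit rate. It follows that
$$2|g(x)-g(v)|\le2\rho_{g(v)}(g(x))\le\beta_{g(v)}(g(x))\le\sigma_v\beta_v(x).$$

On a kite at $v$, the function $t(x)^2-|x-v|^2$ is concave and vanishes at all four corners. It is therefore nonnegative, so $\beta_v(x)\le2t(x)$. This proves the first claim.

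Since $t\le h$, we get (2). Since $t=h/2$ at the midpoint of $vw$, which lies in $U_v\cap U_w$, we get (3). ∎

### Voronoi areas bound scale factors

For $v\in V$, write $A_v=A(g(v))$, and let $m_v$ be the degree of $g(v)$ in the Delaunay triangulation of $S'$. Put
$$\kappa=\frac{5\pi}{3\sqrt3}-3\approx0.023,\qquad w_v=1-\kappa+\kappa\,\frac{m_v}{6}.$$
After the next proof we use only that $0<\kappa<1$.

**Lemma 2.** *For every $v\in V$,*
$$h^2\sigma_v^2\le144\,A_v.\tag{4}$$
*For every interior vertex $v$ of $P$,*
$$\mu\,\sigma_v^2\le w_vA_v.\tag{5}$$

*Proof.* Use the notation of (B) at $z=g(v)$, and write $\ell=\ell(z)$. In a triangle with sides $a,b,c$ and opposite angles $\hat a,\hat b,\hat c$, we have $a=b\cos\hat c+c\cos\hat b$. Thus $a/(bc)=\cos\hat b/b+\cos\hat c/c$. Collecting terms by edges gives
$$\ell=\sum_j\ell_j,\qquad\ell_j=\frac{\cos\alpha_j+\cos\alpha_j'}{a_j}.$$
Let $T_j$ be the $j$th term of (1), so that $A_v=\sum_jT_j$. Put
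$$\theta_j=\tfrac12(\pi-\alpha_j-\alpha_j'),\qquad\eta_j=\tfrac12(\alpha_j-\alpha_j').$$
The Delaunay condition gives $\theta_j\in[0,\pi/2)$. The sum $\Theta=\sum_j\theta_j$ is half the cone angle at $z$. It equals $\pi/3$ at a corner of $\Delta$ and $\pi$ elsewhere.

We have
$$\cos\alpha_j+\cos\alpha_j'=2\sin\theta_j\cos\eta_j,\qquad\sin\alpha_j+\sin\alpha_j'=2\cos\theta_j\cos\eta_j.$$
By the second identity and the inequality of arithmetic and geometric means,
$$\cot\alpha_j+\cot\alpha_j'=\frac{\sin2\theta_j}{\sin\alpha_j\sin\alpha_j'}\ge\frac{2\tan\theta_j}{\cos^2\eta_j}.$$
Hence $T_j,\ell_j\ge0$ and $T_j\ell_j^2\ge\sin^3\theta_j/\cos\theta_j$. In other words,
$$\theta_j^4\le T_j\,\ell_j^2\,F(\theta_j),\qquad\text{where}\quad F(\theta)=\frac{\theta^4\cos\theta}{\sin^3\theta},\quad F(0)=0.$$
Take fourth roots, sum over $j$, and apply Hölder's inequality with exponents $4,2,4$. This gives
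$$\Theta^4\le A_v\,\ell^2\sum_jF(\theta_j).\tag{6}$$

On $(0,\pi)$ we have $\cot\theta=1/\theta-\sum_{k\ge1}c_k\theta^{2k-1}$, with $c_k=2\zeta(2k)/\pi^{2k}>0$. Therefore
$$F(\theta)=\tfrac12\theta^4\cot''\theta=\theta-\sum_{k\ge2}(2k-1)(k-1)c_k\,\theta^{2k+1}.$$
So $F(\theta)\le\theta$, and $F$ is concave.

The bound $F(\theta)\le\theta$ and (6) give $A_v\ell^2\ge\Theta^3\ge1$. Since $h\sigma_v\le12/\ell$, this proves (4).

By concavity, $F$ lies below its tangent line at $\pi/6$. Direct computation gives
$$6F(\pi/6)=\frac{\pi^4}{18\sqrt3},\qquad\frac\pi6\cdot\frac{F'(\pi/6)}{F(\pi/6)}=4-\frac\pi6\Big(\tan\frac\pi6+3\cot\frac\pi6\Big)=1-\kappa.$$
Thus $F(\theta)\le F(\pi/6)\big(\kappa+(1-\kappa)\,6\theta/\pi\big)$. If $v$ is interior, then $\Theta=\pi$, and summing gives
$$\sum_jF(\theta_j)\le6F(\pi/6)\,w_v.$$
Now (6) yields $18\sqrt3\le w_vA_v\ell^2$. Since $h\sigma_v=6/\ell$, we have $\mu\sigma_v^2=18\sqrt3/\ell^2$, and (5) follows. ∎

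The Voronoi cells tile $S'$, so (4) implies
$$\sum_{v\in V}h^2\sigma_v^2\le C.\tag{7}$$

### Continuity up to the boundary

**Lemma 3.** *Let $h\le\delta<R$, and suppose that no closed disk of radius $R$ meets all three sides of $P$. If $K\subset P$ is connected and $\operatorname{diam}K\le\delta$, then*
$$\big(\operatorname{diam}g(K)\big)^2\le\frac{C}{\log(R/\delta)}.$$

*Proof.* Fix $x\in K$ and a side $\Gamma$ of $P$ at distance more than $R$ from $x$. For $\delta<s<R$, the circle of radius $s$ about $x$ separates $K$ from $\Gamma$. For all but finitely many $s$, this circle either lies in the interior of $P$ or meets $P$ in finitely many disjoint crosscuts. Disjoint crosscuts divide a disk into pieces whose adjacency graph is a tree. So in both cases a single component $\gamma$ of the intersection separates $K$ from $\Gamma$ in $P$.

Let $y\in g(K)$. The segments from $y$ to the two ends of the side $g(\Gamma)$ of $\Delta$ meet $g(\gamma)$, at points $y_1$ and $y_2$ say. These segments make an angle of at least $\pi/3$ at $y$. By the law of cosines, $\min_i|y-y_i|\le|y_1-y_2|$. Thus every point of $g(K)$ is within $\operatorname{diam}g(\gamma)$ of $g(\gamma)$, and
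$$D:=\operatorname{diam}g(K)\le3\operatorname{diam}g(\gamma).$$

Let $V_s$ be the set of $v\in V$ with $\big||v-x|-s\big|\le h$. Since the vertices are $h$-separated and $s\ge h$, this set has at most $Cs/h$ elements. The closed sets $g(U_v)$, $v\in V_s$, cover the connected set $g(\gamma)$. By (2) and Cauchy–Schwarz,
$$D^2\le\Big(6\sum_{v\in V_s}h\sigma_v\Big)^2\le\frac{Cs}{h}\sum_{v\in V_s}h^2\sigma_v^2.$$
Divide by $s$ and integrate over $(\delta,R)$. Each vertex belongs to $V_s$ only for $s$ in an interval of length $2h$. Hence (7) gives $D^2\log(R/\delta)\le C$. ∎

## 4. Proof of the Theorem

Let $g_n$ be the map of (A) for $P_n$, and put
$$H_n=g_n\circ\phi_n:\Delta\to\Delta.$$
This homeomorphism fixes the corners and preserves each side.

It suffices to prove that $H_n\to\mathrm{id}$ uniformly. Indeed, then $\|H_n^{-1}-\mathrm{id}\|_\infty=\|H_n-\mathrm{id}\|_\infty\to0$, and (C) gives $f_n=\phi_n\circ H_n^{-1}\to\phi$ uniformly.

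We show that every subsequence has a further subsequence along which $H_n\to\mathrm{id}$. We pass to subsequences without changing notation, and we omit the index $n$ from $h,\mu,V,U_v,\sigma_v,A_v,m_v,w_v$.

### Step 1. Extracting limits

The three closed arcs of $\partial\Omega$ between the marks have no common point. By (C), the hypothesis of Lemma 3 therefore holds with one $R>0$ for all large $n$. Also by (C), the maps $\phi_n$ are equicontinuous.

Given $\delta\in(0,R)$, the $\phi_n$-images of all sufficiently short segments in $\Delta$ thus have diameter at most $\delta$. Lemma 3 applies to these images for all but finitely many $n$. Hence the $H_n$ are equicontinuous. By Arzelà–Ascoli we may assume that $H_n\to H$ uniformly. The limit is continuous, fixes the corners, and maps each side into itself.

Put $G=H\circ\phi^{-1}$. Each compact subset of $\Omega$ lies in the interior of $P_n$ for large $n$, by winding numbers. On such a set $\phi_n^{-1}\to\phi^{-1}$ uniformly, because $|\phi(\phi_n^{-1}(x))-x|\le\|\phi-\phi_n\|_\infty$. Therefore
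$$g_n\to G\quad\text{locally uniformly in }\Omega.$$

Lemma 3 with $\delta=2h$ also gives
$$\varepsilon_n:=\max_{v\in V}\operatorname{diam}g_n(U_v)\to0.$$
The sets $g_n(U_v)$ cover $\Delta$, so by symmetry every point of $S'$ is within $\varepsilon_n$ of a vertex. Thus each Voronoi cell lies within $\varepsilon_n$ of its vertex. By (B), each Delaunay edge of $S'$ has length at most $2\varepsilon_n$.

Define step functions $\bar g_n=g_n(v)$ and $\bar\sigma_n=\sigma_v$ on $U_v$, both zero outside $P_n$. Then $\bar g_n\to G$ locally uniformly in $\Omega$. By (7), we may assume that $\bar\sigma_n$ converges weakly in $L^2(\Omega)$ to a function $\sigma\ge0$.

### Step 2. The map $G$ belongs to $W^{1,2}(\Omega)$, and $|DG|^2\le2\sigma^2$

Let $e_n$ be a unit vector parallel to an edge of $P_n$. We may assume that $e_n\to e$. Let $\psi\in C_c^\infty(\Omega)$. For large $n$, the sets $U_v$ near the support of $\psi$ are regular hexagons, and translation by $he_n$ takes each one to a neighbor. By (3), for almost every $x$ in the support,
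$$\frac{|\bar g_n(x+he_n)-\bar g_n(x)|}{h}\le\frac{\bar\sigma_n(x)+\bar\sigma_n(x+he_n)}{2}.$$
Integrating the difference quotient against $\psi$ and changing variables gives
$$\left|\int\bar g_n(x)\,\frac{\psi(x-he_n)-\psi(x)}{h}\right|\le\int\bar\sigma_n(x)\,\frac{|\psi(x)|+|\psi(x-he_n)|}{2}.$$
In the limit, $\left|\int G\,\partial_e\psi\right|\le\int\sigma|\psi|$. Hence the distributional derivative $\partial_eG$ is in $L^2(\Omega)$, and $|\partial_eG|\le\sigma$ almost everywhere.

The same argument applies to the directions $\omega e$ and $\omega^2e$. Every real linear map $M$ of the plane satisfies $\sum_{k=0}^2|M(\omega^ke)|^2=\frac32|M|^2$. So $G\in W^{1,2}(\Omega)$ and
$$|DG|^2\le2\sigma^2\quad\text{almost everywhere.}\tag{8}$$

### Step 3. The sharp bound $\int_\Omega\sigma^2\le|\Delta|$

A continuous Sobolev map is locally absolutely continuous on almost every horizontal and vertical line. Hence, for any $\delta>0$, we can translate the square grid of side $\delta$ so that $G$ is locally absolutely continuous on all its lines within $\Omega$. Let $\mathcal Q$ be the finite family of closed grid squares contained in $\Omega$. For $Q\in\mathcal Q$, the curve $G(\partial Q)$ is rectifiable, so it is a compact set of area zero.

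Fix $Q\in\mathcal Q$, and take $n$ so large that $Q$ lies in the interior of $P_n$. Let $N$ be the number of vertices in $V\cap Q$. The union of their hexagons differs from $Q$ by a set whose area tends to zero. Hence
$$\mu N\to|Q|,\qquad\sum_{v\in V\cap Q}\mu\sigma_v\to\int_Q\sigma.\tag{9}$$
Call $v\in V\cap Q$ *bad* if some closed Delaunay edge at $g_n(v)$ meets $g_n(\partial Q)$. Otherwise call it *good*.

*Bad vertices.* The Voronoi cell of $g_n(v)$, for $v$ bad, lies within distance
$$3\varepsilon_n+\sup_{\partial Q}|g_n-G|$$
of the compact null set $G(\partial Q)$ in the fixed surface $S'$. This distance tends to zero, so $\sum_{\rm bad}A_v\to0$. By Cauchy–Schwarz and (4),
$$\Big(\sum_{\rm bad}\mu\sigma_v\Big)^2\le C\mu N\sum_{\rm bad}A_v\to0.\tag{10}$$

*Good vertices.* If $v$ is good, the Delaunay edges at $g_n(v)$ stay in $g_n(\operatorname{int}Q)\subset\operatorname{int}\Delta$. All these edges are therefore noncrossing straight segments between the $N$ points of $g_n(V\cap Q)$. By Euler's formula there are at most $3N$ of them. Thus $\sum_{\rm good}m_v\le6N$, and
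$$\sum_{\rm good}w_v\le(1-\kappa)N+\kappa N=N.$$
By Cauchy–Schwarz and (5),
$$\Big(\sum_{\rm good}\mu\sigma_v\Big)^2\le\Big(\sum_{\rm good}\mu w_v\Big)\Big(\sum_{\rm good}\frac{\mu\sigma_v^2}{w_v}\Big)\le\mu N\sum_{\rm good}A_v.\tag{11}$$

Good vertices lie in the interior of $Q$. So (9), (10) and (11) give
$$\frac1{|Q|}\Big(\int_Q\sigma\Big)^2\le\liminf_{n\to\infty}\sum_{v\in V\cap\operatorname{int}Q}A_v.$$

Each vertex in the interior of $\Delta$ has a mirror vertex in the other half of $S'$, with a Voronoi cell of the same area. Hence the sum of $A_v$ over all interior vertices of $P_n$ is at most $\frac12|S'|=|\Delta|$. Summing over the squares, we obtain
$$\sum_{Q\in\mathcal Q}|Q|\Big(\frac1{|Q|}\int_Q\sigma\Big)^2\le|\Delta|.$$
Let $\delta\to0$ along a sequence. By the Lebesgue differentiation theorem, the averages over the grid squares converge to $\sigma$ almost everywhere in $\Omega$. Fatou's lemma gives
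$$\int_\Omega\sigma^2\le|\Delta|.\tag{12}$$

### Step 4. The limit is the identity

The Dirichlet integral is conformally invariant. By (8) and (12), the map $H=G\circ\phi$ belongs to $W^{1,2}(\operatorname{int}\Delta)$ and
$$\int_\Delta|DH|^2=\int_\Omega|DG|^2\le2|\Delta|.$$
Put $Y=H-\mathrm{id}$. This Sobolev vector field is continuous on $\Delta$. It is tangent to each side, because $H$ maps each side into itself. The divergence theorem gives $\int_\Delta\operatorname{div}Y=0$. Therefore
$$2|\Delta|\ge\int_\Delta|DH|^2=\int_\Delta\big(2+2\operatorname{div}Y+|DY|^2\big)=2|\Delta|+\int_\Delta|DY|^2.$$
So $Y$ is constant. It vanishes at the corners, and hence $H=\mathrm{id}$. This proves the Theorem. ∎
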